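# A short proof of Lin's classification theorem for simple $C^*$-algebras with tracial topological rank zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lin's theorem that unital separable simple nuclear $C^*$-algebras with tracial topological rank zero which satisfy the UCT are determined by their scaled ordered $K$-theory. The locally subhomogeneous case is included. Existence and uniqueness of homomorphisms both come from one explicit construction, which uses a single pure state to place Kasparov's absorbing representation inside a given map into the sequence algebra.

## Introduction

Elliott and Gong [EG] classified the simple AH-algebras of real rank zero and slow dimension growth. Lin [Ln4, Theorem 3.9] obtained a classification that assumes no inductive limit structure. It concerns unital separable simple $C^*$-algebras with tracial topological rank zero which satisfy the Universal Coefficient Theorem (UCT) and are locally approximated by subhomogeneous algebras. For these, every isomorphism of scaled ordered $K$-theory is induced by an isomorphism of algebras. Lin later weakened the last hypothesis to nuclearity [Ln5], and we prove the theorem in that stronger form.

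The proof in [Ln4] imports a uniqueness theorem and a partial existence theorem for almost multiplicative maps, both formulated in total $K$-theory. It completes the existence theorem using AH models and an extension theorem for ordered groups. The proofs in [Ln5] and [D] follow the same general plan.

A second route is the trace-kernel method of Schafhauser [S1] and of Carrión, Gabe, Schafhauser, Tikuisis and White [CGSTW], which proves a far more general theorem. It uses $\mathcal Z$-stability, a classification of maps into the tracial quotient based on Connes' theorem, and the Elliott–Kucerovsky theorem [EK] for separable pieces of the trace-kernel ideal. It also uses total $K$-theory and a $KK$-uniqueness theorem, now available in general form [Sz].

The proof below uses none of these tools. Let $D$ be the sequence algebra of the target, and let $\nu:A\to D$ be a homomorphism which is unital up to a projection of trace zero. Let $e\in D$ be any nonzero projection of trace zero, and let $\pi$ be an irreducible representation of $A$. Comparison of projections shows that $\nu$ extends to a homomorphism
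$$\theta:\ \pi(A)\otimes 1+\mathcal K\otimes eDe\longrightarrow D .$$
In the domain of $\theta$, the algebra $A$ acts by scalar operators, so Kasparov's original absorption theorem applies. A short computation shows that the $KK$-classes we need come from corners $eDe$. Existence then follows by applying $\theta$ to a Cuntz pair, and uniqueness by applying $\theta$ to a sequence of unitaries.

Apart from textbook $C^*$-algebra theory, we quote only:

- the Cuntz picture of $KK$ and the UCT;
- Kasparov's absorption theorem;
- the basic structure of algebras with tracial topological rank zero, listed in 2.1;
- Elliott's intertwining argument.

No existence or uniqueness theorem from the classification literature is assumed, except for finite-dimensional domains. In particular, we prove the stable uniqueness theorem that we use.

The closest earlier work is [S1] and [CGSTW]. From them we take the plan of correcting a map by a $KK$-class of the trace-kernel ideal, and the use of $2\times2$ matrices to handle units. Excision of pure states is due to [AAP]; see [Br] for excision by projections. Combining excision with comparison is an idea of Kirchberg, used in the finite case by Matui and Sato [MS]. The final steps follow [G, Theorem 4.3] and [S2]. The simplification here comes from Lemmas 2.6 and 2.7.

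Section 1 draws two consequences of Kasparov's theorem. Section 2 studies the corners $eDe$ and constructs $\theta$. Section 3 proves existence, uniqueness and the classification theorem (3.4 and 3.6).

## 1. Cuntz pairs and Kasparov's absorption theorem

In this section $A$ is a unital separable simple nuclear infinite-dimensional $C^*$-algebra, and $E$ is a nonzero unital $C^*$-algebra, possibly nonseparable. Homomorphisms of $C^*$-algebras are $*$-homomorphisms and need not be unital. We write $\operatorname{ad}u(x)=uxu^*$. We write $\phi\approx_\varepsilon\psi$ on $\mathcal F$ when $\|\phi(a)-\psi(a)\|<\varepsilon$ for all $a\in\mathcal F$.

**Definition 1.1.** Fix a pure state $\omega$ of $A$, with GNS triple $(\pi,H,\xi)$, and put $\mathcal K=\mathcal K(H)$. Since $A$ is simple, unital and infinite-dimensional, $\pi$ is faithful and $\pi(A)\cap\mathcal K=0$. Set
$$C_E=\pi(A)\otimes1+\mathcal K\otimes E\ \subset\ \mathcal L(H\otimes E).$$
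Define $j:E\to C_E$ by $j(b)=p_\xi\otimes b$, where $p_\xi$ is the projection onto $\mathbb C\xi$. On the Hilbert module $Y=(H\oplus H)\otimes E$ put
$$\sigma(a)=\operatorname{diag}(\pi(a)\otimes1,\,0)\in M_2(C_E).$$

**Definition 1.2.** A *representation* is a homomorphism $A\to\mathcal L(X)$, where $X$ is a Hilbert $E$-module isomorphic to $H\otimes E$. Two representations $\gamma,\gamma'$ on $X$ form a *Cuntz pair* if they agree modulo $\mathcal K(X)$. The group $KK(A,E)$ consists of the homotopy classes $[\gamma,\gamma']$ of Cuntz pairs, a homotopy being a Cuntz pair over $C([0,1],E)$.

We use the following standard rules (see [JT, §4.1] and [CGSTW, §5.1]). Addition is given by direct sum. Conjugating both entries by the same unitary does not change the class. One has $[\gamma,\gamma']+[\gamma',\gamma'']=[\gamma,\gamma'']$. For homomorphisms $\phi,\psi:A\to E$, one has $[\phi\oplus\sigma,\psi\oplus\sigma]=[\phi]-[\psi]$. Finally, if $(\gamma,\sigma)$ is a Cuntz pair, then $\gamma$ takes values in $M_2(C_E)$, and
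$$j_*[\gamma,\sigma]=[\gamma]-[\sigma]\quad\text{in }KK(A,C_E).\tag{e1.1}$$

**Theorem 1.3** (Kasparov [K, Theorem 6]). *For every representation $\gamma$ on $X$ there are unitaries $U_n:X\oplus Y\to Y$ such that, for each $a\in A$, the operators*
$$U_n(\gamma(a)\oplus\sigma(a))U_n^*-\sigma(a)$$
*lie in $\mathcal K(Y)$ and tend to $0$ in norm.*

Kasparov's statement is for unital maps. We have applied it to the unital extensions of $\gamma$ and $\sigma$ to $A\oplus\mathbb C$. The extension of $\sigma$ comes from a faithful representation on $H\oplus H$ whose range contains no nonzero compact operator, as he requires.

Both of the next lemmas are known. For the first, compare [S1, Proposition 2.6]. The second is a form of the stable uniqueness theorem of Lin [Ln3] and Dadarlat–Eilers [DE]; see also [GS] and [Sz]. Our proof of it combines two familiar devices, a cyclic shift along a subdivided homotopy and a quasicentral approximate unit.

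**Lemma 1.4.** *Every $x\in KK(A,E)$ has the form $[\gamma,\sigma]$.*

*Proof.* Write $x=[\gamma_0,\gamma_1]$ on $X$. Let $\beta=(\gamma_1\oplus\gamma_1\oplus\cdots)\oplus\sigma$, acting on a module $Z$. Shifting the summands gives a unitary $S:X\oplus Z\to Z$ with $\operatorname{ad}S\circ(\gamma_1\oplus\beta)=\beta$. By 1.3 there is a unitary $U:Z\to Y$ such that $\sigma'=\operatorname{ad}U^*\circ\sigma$ agrees with $\beta$ modulo compact operators. Put $\gamma'=\operatorname{ad}S\circ(\gamma_0\oplus\sigma')$. Then
$$[\gamma',\beta]=[\gamma_0\oplus\sigma',\,\gamma_1\oplus\beta]=x+[\sigma',\beta].$$
Hence $x=[\gamma',\sigma']=[\operatorname{ad}U\circ\gamma',\sigma]$. ∎

**Lemma 1.5.** *Let $\phi,\psi:A\to E$ be homomorphisms with $[\phi]=[\psi]$ in $KK(A,E)$. For every finite $\mathcal F\subset A$ and $\varepsilon>0$ there is a unitary $u\in1+\mathcal K(E\oplus Y)$ such that*
$$\operatorname{ad}u\circ(\phi\oplus\sigma)\approx_{3\varepsilon}\psi\oplus\sigma\quad\text{on }\mathcal F.$$

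*Proof.* Take a homotopy $(\beta_t,\beta'_t)$ from $(\phi\oplus\sigma,\psi\oplus\sigma)$ to $(0,0)$. Theorem 1.3, applied over $C([0,1],E)$, gives a unitary $(U_t)$ such that
$$t\mapsto U_t(\beta_t(a)\oplus\sigma(a))U_t^*-\sigma(a)$$
belongs to $C([0,1],\mathcal K(Y))$ for every $a$. The same then holds with $\beta'$ in place of $\beta$. So the paths $\operatorname{ad}U_t\circ(\beta_t\oplus\sigma)$ and $\operatorname{ad}U_t\circ(\beta'_t\oplus\sigma)$ are point-norm continuous, and they meet at $t=1$. Join them and conjugate by $U_0^*$. This gives a point-norm continuous path of representations from $\phi\oplus\sigma\oplus\sigma$ to $\psi\oplus\sigma\oplus\sigma$ which is constant modulo compact operators.

Choose points $\gamma_0,\dots,\gamma_N$ on this path, beginning and ending with its endpoints, with $\gamma_{i-1}\approx_\varepsilon\gamma_i$ on $\mathcal F$. Put
$$\Gamma=\gamma_0\oplus\gamma_1\oplus\cdots\oplus\gamma_{N-1},\qquad \Gamma'=\gamma_N\oplus\gamma_1\oplus\cdots\oplus\gamma_{N-1}.$$
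A cyclic permutation matrix $w\in M_N$ satisfies $\operatorname{ad}w\circ\Gamma\approx_\varepsilon\Gamma'$ on $\mathcal F$. Write $w=\exp(ih)$ with $h=h^*\in M_N$. Let $(k_n)$ be an approximate unit of $\mathcal K(E\oplus Y\oplus Y)$ which is quasicentral for $\gamma_0(A)$, and put $w_n=\exp(ih\otimes k_n)$. Then $w_n-1$ is compact and $w_n\to w$ strictly.

Each $\Gamma(a)$ has the form $1_N\otimes\gamma_0(a)+c$ with $c$ compact. The first term commutes with $w$ and asymptotically commutes with $w_n$, while $w_ncw_n^*\to wcw^*$. Thus $\operatorname{ad}w_n\circ\Gamma\approx_\varepsilon\Gamma'$ on $\mathcal F$ for some $n$.

Finally, $\Gamma=\phi\oplus\sigma\oplus\gamma$ and $\Gamma'=\psi\oplus\sigma\oplus\gamma$ with the same representation $\gamma$. By 1.3 there is a unitary $W$ with $\operatorname{ad}W\circ(\sigma\oplus\gamma)\approx_\varepsilon\sigma$ on $\mathcal F$. Take $u=(1\oplus W)w_n(1\oplus W)^*$. ∎

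## 2. Small corners of the sequence algebra

We will apply Section 1 to corners $E$ of a sequence algebra. Lemma 2.6 moves $KK$-classes into such corners, and Lemma 2.7 maps $C_E$ back into the sequence algebra.

**Definition 2.1.** A unital simple $C^*$-algebra $B$ has *tracial topological rank zero*, written $\mathrm{TR}(B)=0$, if the following holds. Given a finite set $\mathcal F\subset B$, $\varepsilon>0$ and a nonzero $c\in B_+$, there is a finite-dimensional subalgebra $F\subset B$ with nonzero unit $p$ such that
$$\|pb-bp\|<\varepsilon,\qquad \operatorname{dist}(pbp,F)<\varepsilon\qquad(b\in\mathcal F),$$
and $1-p$ is equivalent to a projection in $\overline{cBc}$.

For the rest of this section, $B$ is such an algebra, separable and infinite-dimensional. Its tracial state space $T(B)$ is nonempty. For $y\in K_0(B)$ let $\hat y\in\operatorname{Aff}(T(B))$ be the function $\tau\mapsto\tau(y)$. We use three standard properties (see [Ln1], [Ln2, §§3.6–3.7] and [Bl, §6.9]).

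1. $B$ has real rank zero and stable rank one. In particular, projections in $M_k(B)$ with the same $K_0$-class are unitarily equivalent.
2. If $p,q\in M_k(B)$ are projections with $\tau(p)<\tau(q)$ for all $\tau\in T(B)$, then $p$ is equivalent to a subprojection of $q$.
3. The functions $\hat y$, for $y\in K_0(B)$, are uniformly dense in $\operatorname{Aff}(T(B))$.

It follows from (2) that
$$0<\hat y<k\ \text{ on }T(B)\quad\Longrightarrow\quad y\text{ is the class of a projection in }M_k(B).\tag{e2.1}$$
Together with (3), this gives nonzero projections of uniformly small trace. Taking $c$ to be one of them, we may require in the definition that $\tau(1-p)<\varepsilon$ for all $\tau\in T(B)$.

**Definition 2.2.** Let $D=\ell^\infty(B)/c_0(B)$, and let $\iota:B\to D$ be the embedding by constant sequences. For $b\in B$ put $\|b\|_2=\sup_{\tau\in T(B)}\tau(b^*b)^{1/2}$. For $b=(b_n)\in D$ put $\|b\|_2=\limsup_n\|b_n\|_2$. The *trace-kernel ideal* is the closed ideal
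$$J=\{b\in D:\|b\|_2=0\}.$$
A projection in $J$ will be called *small*. Nonzero small projections exist by 2.1.

Projections and unitaries over $D$ lift to sequences of projections and unitaries, and $D$ has real rank zero. If projections $(p_n),(q_n)\in M_k(D)$ have the same $K_0$-class, then $[p_n]=[q_n]$ for large $n$. By 2.1(1), this in turn makes them unitarily equivalent in $M_k(D)$. Hence $D$ has cancellation of projections, and $K_0(D)$ embeds in $\prod K_0(B)/\bigoplus K_0(B)$.

The image consists of the sequences $(y_n)$ with $\sup_n\|\hat y_n\|<\infty$. Indeed, if $\|\hat y_n\|<k$, then $y_n+k[1]$ is the class of a projection in $M_{2k}(B)$, by (e2.1). We define
$$\rho:K_0(D)\to V:=\ell^\infty(\operatorname{Aff}(T(B)))/c_0(\operatorname{Aff}(T(B))),\qquad \rho((y_n))=(\hat y_n).$$

The map $\iota_*$ is injective on $K_0$ by this description. It is also injective on $K_1$: a unitary over $B$ which is a product of exponentials over $D$ is a limit of products of exponentials over $B$.

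We record the usual diagonal argument.

**Lemma 2.3.** *Consider countably many equations $\|P(x)\|=0$ or $\|P(x)\|_2=0$ for a finite tuple $x$ of contractions in $D$, where each $P$ is a $*$-polynomial with coefficients in $D$. If every left side tends to $0$ along one sequence of tuples $x^{(m)}$, then the equations have a common solution.*

*Proof.* Passing to a subsequence, assume that the first $m$ left sides are less than $1/m$ at $x^{(m)}$. Lift the coefficients to bounded sequences and the $x^{(m)}$ to sequences of contractions. Choose $N_1<N_2<\cdots$ so that these $m$ inequalities hold in each coordinate $n\ge N_m$. Put $x_n=x_n^{(m)}$ for $N_m\le n<N_{m+1}$. ∎

**Lemma 2.4.** *Every countable subset of $J$ lies in $eDe$ for some small projection $e$.*

*Proof.* Given contractions $x_k\in J$, put $h=\sum_k2^{-k}(x_k^*x_k+x_kx_k^*)$. It suffices to find a small $e$ with $eh=h$. Lift $h$ to self-adjoint elements $h_n$ with finite spectrum, and put $\delta_n=\|h_n\|_2+1/n$, so that $\delta_n\to0$. Let $e_n$ be the spectral projection of $h_n^2$ for $[\delta_n,\infty)$. Then $\|h_n-e_nh_n\|\le\delta_n^{1/2}$, and $\tau(e_n)\le\tau(h_n^2)/\delta_n\le\delta_n$ for all $\tau$. Take $e=(e_n)$. ∎

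Thus every countable set of small projections has a small upper bound, and $K_*(J)=\varinjlim_eK_*(eDe)$.

**Lemma 2.5.** *The map $K_1(J)\to K_1(D)$ is an isomorphism, and*
$$0\to K_0(J)\to K_0(D)\xrightarrow{\ \rho\ }V\to0$$
*is split exact.*

*Proof.* Let $z\in M_k(D/J)$ be a unitary. Apply 2.1 to the entries of a representing sequence, with tolerances tending to $0$. We find that $z$ is represented by a bounded sequence $z_n\in M_k(F_n)$, with $F_n\subset B$ finite-dimensional. We may adjoin $1_B$ to $F_n$. Polar decomposition in $M_k(F_n)$ gives $z_n=\exp(ih_n)|z_n|$, with $h_n$ self-adjoint and uniformly bounded. Since $|z|=1$, the unitary $z$ is an exponential. Hence $K_1(D/J)=0$.

Projections lift from $M_k(D/J)$ to $M_k(D)$, because $D$ has real rank zero. The six-term sequence now shows that $K_0(J)\to K_0(D)$ is injective and that $K_1(J)\to K_1(D)$ is bijective.

The map $\rho$ vanishes on the image of $K_0(eDe)$ for each small $e$, hence on $K_0(J)$. Conversely, let $x=(x_n)\in\ker\rho$, and put $\delta_n=\|\hat x_n\|+1/n$. By 2.1(3), choose $y_n$ with $\delta_n<\hat y_n<2\delta_n$. Both $\hat y_n$ and $\hat x_n+\hat y_n$ lie strictly between $0$ and $3\delta_n$. By (e2.1), the sequences $(y_n)$ and $(x_n+y_n)$ are classes of small projections. So $x\in K_0(J)$.

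It remains to find a section. Given $f=(f_n)\in V$, use 2.1(3) to choose $y_n\in K_0(B)$ with $\|n!\,\hat y_n-f_n\|<1/n$. For $r\in\mathbb Q$, the number $r\,n!$ is an integer for large $n$. So $r\mapsto(r\,n!\,y_n)_n$ is an additive map $\mathbb Q\to K_0(D)$ lifting $r\mapsto rf$. Doing this for each member of a $\mathbb Q$-basis of $V$ gives a section of $\rho$. ∎

Recall that a separable $C^*$-algebra $A$ *satisfies the UCT* if the natural sequence
$$0\to\operatorname{Ext}(K_*(A),K_{*+1}(E))\to KK(A,E)\to\operatorname{Hom}(K_*(A),K_*(E))\to0$$
is exact for all $\sigma$-unital $E$. It is equivalent to ask this for separable $E$ only, since either version says that $A$ is $KK$-equivalent to a commutative algebra ([RS], [Bl, §23]).

**Lemma 2.6.** *Let $A$ be separable and satisfy the UCT.*

1. *If $x\in KK(A,D)$ and $\rho\circ x_*=0$ on $K_0(A)$, then $x$ comes from $KK(A,eDe)$ for some nonzero small $e$.*
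2. *If $f$ is small and $y\in KK(A,fDf)$ vanishes in $KK(A,D)$, then $y$ vanishes in $KK(A,eDe)$ for some nonzero small $e\ge f$.*

*Proof.* For a countable abelian group $G$, a countable free resolution exhibits $\operatorname{Hom}(G,M)$ and $\operatorname{Ext}(G,M)$ as the kernel and cokernel of a natural map between countable powers of $M$. Both functors therefore commute with direct limits in which countable sets of indices have upper bounds (compare [S1, §1.2]).

By 2.4, the limit of the UCT sequences of the small corners is then
$$0\to\operatorname{Ext}(K_*(A),K_{*+1}(J))\to\varinjlim_eKK(A,eDe)\to\operatorname{Hom}(K_*(A),K_*(J))\to0 .$$
It maps to the UCT sequence of $D$. By 2.5 and the divisibility of $V$, the map on the Ext terms is an isomorphism. Also by 2.5, the map on the Hom terms is injective, and its range consists of the maps whose $K_0$-component is annihilated by $\rho$. So the middle map is injective, with range $\{x:\rho\circ x_*=0\}$. ∎

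**Lemma 2.7.** *Let $A$ be as in Section 1 and have real rank zero. Let $\nu:A\to D$ be a homomorphism with $1-\nu(1)$ small. Let $e$ be a nonzero small projection, and put $E=eDe$. Then there are $v\in D$ with $v^*v=e$ and a homomorphism $\theta:C_E\to D$ such that*
$$\theta(\pi(a)\otimes1)=\nu(a),\qquad\theta(j(b))=vbv^*\qquad(a\in A,\ b\in E).$$

*Proof.* Let $L=\{a\in A:\omega(a^*a)=0\}$. The hereditary subalgebra $L\cap L^*$ has an approximate unit of projections, which we write as $1-g_m$. Then $\omega(g_m)=1$, and $ag_m\to0$ for $a\in L$. Since $\omega$ is pure, $\ker\omega=L+L^*$ [P, 3.13.6]. Therefore
$$\|g_mag_m-\omega(a)g_m\|\to0\qquad(a\in A).$$

Fix $m$. By simplicity, $[1]\le N[g_m]$ for some $N$. So if projections $q_n$ represent $\nu(g_m)$, then $\min_\tau\tau(q_n)>1/(2N)$ for large $n$. Since $e$ is small, 2.1(2) gives $v_m\in D$ with $v_m^*v_m=e$ and $v_mv_m^*\le\nu(g_m)$. Hence
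$$v_m^*\nu(a)v_m=v_m^*\nu(g_mag_m)v_m\to\omega(a)e .$$
By 2.3 and the separability of $A$, there is $v\in D$ with
$$v^*\nu(a)v=\omega(a)e\qquad(a\in A).\tag{e2.2}$$
Replacing $v$ by $\nu(1)v$, we have $\nu(1)v=v$ and $v^*v=e$.

By (e2.2), the formula $s(\pi(a)\xi)=\nu(a)v$ extends to a linear isometry $s:H\to De$. It satisfies
$$s(\eta)^*s(\zeta)=\langle\zeta,\eta\rangle e,\qquad \nu(a)s(\eta)=s(\pi(a)\eta),\qquad s(\xi)=v .$$
Write $\eta\zeta^*$ for the rank one operator $\langle\,\cdot\,,\zeta\rangle\eta$. The first identity shows that
$$\theta_0(\eta\zeta^*\otimes b)=s(\eta)\,b\,s(\zeta)^*$$
defines a homomorphism $\theta_0:\mathcal K\otimes E\to D$. The second gives $\nu(a)\theta_0(c)=\theta_0((\pi(a)\otimes1)c)$ for $c\in\mathcal K\otimes E$. Every element of $C_E$ is uniquely of the form $\pi(a)\otimes1+c$. Hence $\theta(\pi(a)\otimes1+c)=\nu(a)+\theta_0(c)$ is the required homomorphism. ∎

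## 3. Existence, uniqueness and the classification theorem

In 3.1–3.3, $A$ and $B$ are unital separable simple infinite-dimensional $C^*$-algebras with $\mathrm{TR}(A)=\mathrm{TR}(B)=0$, and $A$ is nuclear and satisfies the UCT. We keep the notation of 2.2. By 2.1 we can fix finite-dimensional subalgebras $F_n\subset A$, with units $p_n$, such that for all $a\in A$
$$\|p_na-ap_n\|\to0,\qquad\operatorname{dist}(p_na,F_n)\to0,\qquad n[1-p_n]\le[1_A].\tag{e3.1}$$

We use an elementary fact [RLL, Lemma 7.3.2]. Let $F$ be finite-dimensional, and let $R$ be unital with cancellation. Then every positive homomorphism $K_0(F)\to K_0(R)$ taking $[1_F]$ to an element at most $[1_R]$ is induced by a homomorphism $F\to R$, which is unique up to unitary equivalence.

**Lemma 3.1.** *Let $\kappa\in KK(A,B)$ satisfy $\kappa_*(K_0(A)_+)\subset K_0(B)_+$ and $\kappa_*[1_A]=[1_B]$. Then there is a unital homomorphism $\Phi:A\to D$ with $[\Phi]=\iota_*\kappa$.*

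*Proof.* Choose homomorphisms $h_n:F_n\to B$ inducing the composition of $K_0(F_n)\to K_0(A)$ with $\kappa_*$. By (e3.1), the formula $\mu(a)=(p_na)_n$ defines a homomorphism from $A$ into the subalgebra $\prod F_n/\bigoplus F_n$ of $\ell^\infty(A)/c_0(A)$. Put $\nu=(h_n)_n\circ\mu:A\to D$.

Let $r\in M_k(A)$ be a projection, and lift $\mu(r)$ to projections $r_n\in M_k(F_n)$. The difference $r-\mu(r)$ is a subprojection of $1_k\otimes(1-\mu(1))$. So $0\le[r]-[r_n]\le k[1-p_n]$ in $K_0(A)$ for large $n$. Applying $\kappa_*$ and (e3.1), we get
$$0\le\tau(\kappa_*[r])-\tau(h_n(r_n))\le k/n\qquad(\tau\in T(B)).$$
Thus $x=\iota_*\kappa-[\nu]$ satisfies $\rho\circ x_*=0$. The case $r=1$ shows that $1-\nu(1)$ is small.

By 2.6(1) and 1.4, $x$ is the image of a class $[\gamma,\sigma]\in KK(A,E)$, where $E=eDe$ with $e$ small and nonzero. Take $\theta$ and $v$ from 2.7, and put
$$\Phi=(\mathrm{id}_{M_2}\otimes\theta)\circ\gamma:A\to M_2(D).$$
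The map $\theta\circ j=v(\cdot)v^*$ induces the same map on $KK(A,\cdot)$ as the inclusion $E\subset D$. So (e1.1) gives
$$[\Phi]-[\nu]=\theta_*([\gamma]-[\sigma])=\theta_*j_*[\gamma,\sigma]=x .$$
Hence $[\Phi]=\iota_*\kappa$. In particular $[\Phi(1)]=[1_D]$. By cancellation, a unitary conjugate of $\Phi$ sends $1$ to $\operatorname{diag}(1,0)$, and so is a unital homomorphism into $D$. ∎

**Lemma 3.2.** *Unital homomorphisms $\Phi,\Psi:A\to D$ with $[\Phi]=[\Psi]$ in $KK(A,D)$ are unitarily equivalent.*

*Proof.* Since $D$ has cancellation, there are unitaries $u_m\in D$ with $\operatorname{ad}u_m\circ\Psi=\Phi$ on $F_m$. Put $q_m=\Phi(p_m)$. By (e3.1), we have $\|1-q_m\|_2^2\le1/m$ and $\|[q_m,\Phi(a)]\|\to0$, and also
$$q_m\big(\Phi(a)-u_m\Psi(a)u_m^*\big)=\Phi(p_ma)-u_m\Psi(p_ma)u_m^*\to0 .$$
Apply 2.3 to the pairs $(u_m,q_m)$. After replacing $\Psi$ by a unitary conjugate, we obtain a projection $q$ commuting with $\Phi(A)$ such that $f=1-q$ is small and $q\Phi(a)=q\Psi(a)$ for all $a$. Taking adjoints shows that $q$ commutes with $\Psi(A)$ too. Thus
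$$\Phi=\phi+\nu,\qquad\Psi=\psi+\nu,$$
with homomorphisms $\nu:A\to qDq$ and $\phi,\psi:A\to fDf$.

Now $[\phi]=[\psi]$ in $KK(A,D)$. By 2.6(2), the same holds in $KK(A,E)$, where $E=eDe$ for some nonzero small $e\ge f$. Apply 1.5. Identify the module $E$ with $\xi\otimes E\subset H\otimes E$, and extend the resulting unitaries by the identity on $\xi^\perp\otimes E$. We see that
$$\operatorname{diag}(j\circ\phi,\ \pi\otimes1,\ 0)\quad\text{and}\quad\operatorname{diag}(j\circ\psi,\ \pi\otimes1,\ 0)$$
are approximately unitarily equivalent, by unitaries $1+c_n$ with $c_n\in M_3(\mathcal K\otimes E)$.

Take $\theta$ and $v$ from 2.7, and apply $\theta$ entrywise. The column $t=(vf,\ q,\ 0)^{T}$ satisfies $t^*t=1$ and
$$t\Phi(a)t^*=\operatorname{diag}(v\phi(a)v^*,\ \nu(a),\ 0),$$
and likewise for $\Psi$ and $\psi$. So the unitaries $w_n=1+\theta(c_n)\in M_3(D)$ satisfy
$$w_n\,t\Phi(a)t^*\,w_n^*\to t\Psi(a)t^*\qquad(a\in A).$$
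The case $a=1$ shows that $w_n$ asymptotically commutes with $tt^*$. Hence the contractions $z_n=t^*w_nt\in D$ satisfy $z_n^*z_n\to1$, $z_nz_n^*\to1$ and $z_n\Phi(a)z_n^*\to\Psi(a)$. Lemma 2.3 gives the required unitary. ∎

The passage from $D$ to $B$ is the reparametrization argument of [G, Theorem 4.3], which we include for completeness.

**Lemma 3.3.** *For $\kappa$ as in 3.1, there is a unital homomorphism $\phi:A\to B$ with $[\iota\circ\phi]=\iota_*\kappa$. In particular, $\phi_*=\kappa_*$ on $K_*(A)$.*

*Proof.* Take $\Phi$ from 3.1, and choose a representing sequence $(\Phi_n(a))_n$ for each $\Phi(a)$. A map $\lambda:\mathbb N\to\mathbb N$ with $\lambda(n)\ge n$ induces a unital endomorphism $\lambda^*:(b_n)\mapsto(b_{\lambda(n)})$ of $D$. Since $\lambda^*\circ\iota=\iota$, we have $[\lambda^*\circ\Phi]=\iota_*\kappa$. By 3.2, $\lambda^*\circ\Phi$ is unitarily equivalent to $\Phi$.

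Fix a finite set $\mathcal F\subset A$ and $\varepsilon>0$. We claim that for all large $n$ and all $m\ge n$, some unitary $u\in B$ satisfies $\operatorname{ad}u\circ\Phi_m\approx_\varepsilon\Phi_n$ on $\mathcal F$. Otherwise, for infinitely many $n$ we could choose $\lambda(n)=m\ge n$ for which this fails. Putting $\lambda(n)=n$ for the other $n$ would contradict the preceding paragraph.

Let $\mathcal F_k$ be increasing finite sets with dense union in $A$. By the claim there are integers $\lambda(1)<\lambda(2)<\cdots$ and unitaries $u_k\in B$ with
$$\operatorname{ad}u_{k+1}\circ\Phi_{\lambda(k+1)}\approx_{2^{-k}}\operatorname{ad}u_k\circ\Phi_{\lambda(k)}\quad\text{on }\mathcal F_k .$$
Put $u=(u_k)$. The homomorphism $\operatorname{ad}u\circ\lambda^*\circ\Phi$ sends each element of $\bigcup\mathcal F_k$ to the class of a Cauchy sequence. Its range therefore lies in $\iota(B)$, so it has the form $\iota\circ\phi$. Its class is $\iota_*\kappa$. The last assertion holds because $\iota_*$ is injective on $K$-theory. ∎

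**Theorem 3.4.** *Let $A$ and $B$ be unital separable simple nuclear $C^*$-algebras which satisfy the UCT and have $\mathrm{TR}(A)=\mathrm{TR}(B)=0$. Then every order isomorphism*
$$\alpha:(K_0(A),K_0(A)_+,[1_A],K_1(A))\to(K_0(B),K_0(B)_+,[1_B],K_1(B))$$
*equals $h_*$ for some isomorphism $h:A\to B$.*

*Proof.* By 2.1(3), such an algebra has cyclic $K_0$-group exactly when it is a matrix algebra. In that case the class of the unit determines its size, and the theorem is clear. So assume that $A$ and $B$ are infinite-dimensional. Write $\sim$ for approximate unitary equivalence, and $\iota_A$ for the embedding of $A$ in its sequence algebra.

The UCT lifts $\alpha$ to $KK(A,B)$, so 3.3 gives a unital $\phi:A\to B$ with $\phi_*=\alpha$. Between algebras satisfying the UCT, a $KK$-class which is invertible on $K$-theory is invertible [Bl, 23.10.1]. Apply 3.3 to $[\phi]^{-1}\in KK(B,A)$. We obtain a unital $\psi:B\to A$ with $\psi_*=\alpha^{-1}$ and $[\iota_A\circ\psi]=(\iota_A)_*[\phi]^{-1}$. Then $[\iota_A\circ\psi\circ\phi]=[\iota_A]$. Lifting the unitary given by 3.2 shows that $\psi\circ\phi\sim\mathrm{id}_A$.

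The same argument, with $\psi$ in place of $\phi$, gives a unital $\phi':A\to B$ with $\phi'\circ\psi\sim\mathrm{id}_B$. Then $\phi\sim\phi'\circ\psi\circ\phi\sim\phi'$, and so $\phi\circ\psi\sim\mathrm{id}_B$.

Elliott's intertwining argument [R, Corollary 2.3.4] says that unital homomorphisms between separable $C^*$-algebras which are mutually inverse up to $\sim$ are approximately unitarily equivalent to isomorphisms. Hence there is an isomorphism $h\sim\phi$, and $h_*=\phi_*=\alpha$. ∎

**Definition 3.5.** A $C^*$-algebra is *subhomogeneous* if the dimensions of its irreducible representations have a finite bound. As in [Ln4], $A$ belongs to $\mathcal{LBD}$ if every finite subset of $A$ lies arbitrarily close to a subhomogeneous $C^*$-subalgebra.

The next statement is [Ln4, Theorem 3.9]. There, simplicity is part of the definition of $\mathrm{TR}=0$, and separability is implicit in the UCT hypothesis.

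**Corollary 3.6.** *Let $A,B\in\mathcal{LBD}$ be unital separable simple $C^*$-algebras which satisfy the UCT and have $\mathrm{TR}(A)=\mathrm{TR}(B)=0$. Then every order isomorphism $\alpha$ as in 3.4 is induced by an isomorphism $A\to B$.*

*Proof.* A subhomogeneous subalgebra $S\subset A$ is of type I, hence nuclear. So $\mathrm{id}_S$ is approximated pointwise by compositions $S\to M_k\to S$ of completely positive contractions. Arveson's theorem extends the first of these maps to $A$. Since such subalgebras approximate every finite subset, $A$ has the completely positive approximation property and is nuclear. The same holds for $B$, and 3.4 applies. ∎

**Remark 3.7.** Nuclearity of $A$ entered Lemmas 3.1–3.3 only through Kasparov's theorem, and the UCT only through Lemma 2.6. Those lemmas assume neither property of $B$. Subhomogeneous subalgebras were used only to verify nuclearity. In particular, as is known from [Ln5], Theorem 3.4 applies directly to crossed products by minimal homeomorphisms of infinite compact metric spaces whenever they have tracial topological rank zero. Such crossed products are always simple and nuclear and satisfy the UCT.
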